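\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage{hyperref}
\usepackage{a4wide}

\newcommand{\iu}{\mathrm{i}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ep}{\mathbf{e}_{p}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Sharp conditions for Whittle estimation of L\'evy-driven CARMA models under renewal sampling}
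\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A continuous-time autoregressive moving average (CARMA) process observed at renewal times can be fitted by maximizing an integrated periodogram. This Whittle estimator is known to be asymptotically normal if the driving L\'evy process has $4+\delta$ moments and the inter-arrival times have four moments and a bounded continuous density. We find the exact moment condition on the noise and remove the moment and smoothness conditions on the sampling. In an identifiable model, finite variance gives strong consistency and a finite fourth moment gives asymptotic normality, even if the inter-arrival times are discrete or have infinite mean. Under non-lattice sampling the fourth moment is also necessary for the rate $\sqrt{n}$. When it is infinite and the squared jumps lie in a stable domain of attraction, we obtain the true rate and the limit law.
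\end{abstract}

\section{Introduction} \label{sec:introduction}

Continuous-time autoregressive moving average (CARMA) processes are a standard model for time series recorded at uneven intervals, since one set of parameters describes the dependence at every lag \citep{Brockwell-2024}. Financial transactions, astronomical light curves and readings from wearable sensors are typical examples. Such data often contain large jumps, which calls for a L\'evy process as driving noise. The observation times may be irregular too: they can be rounded to a clock, come in bursts, or be separated by very long gaps. It is therefore useful to know which assumptions on the tails of the noise and on the sampling an estimator really needs.

For equidistant observations, \citet{Schlemm-2012} analyze the quasi-maximum likelihood estimator, and \citet{Fasen-2022a} show that the Whittle estimator is strongly consistent under second moments and asymptotically normal under fourth moments. \citet{Fasen-2022b} find that it is in general inconsistent for stable noise. Sample autocovariances of equidistantly sampled L\'evy-driven moving averages are asymptotically normal under fourth moments \citep{Cohen-2013} and can have stable limits otherwise \citep{Spangenberg-2015}, as in discrete time \citep{Davis-1986}. Heavy tails need not affect parameter estimates, however: for discrete-time ARMA models the Whittle estimator is asymptotically normal under second moments alone \citep{Hannan-1973}.

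For random sampling, the estimator studied here was introduced by \citet{Lii-1992}, who assume moments of all orders. \citet{Brandes-2019} prove a central limit theorem for finitely many sample autocovariances under renewal sampling when $\E[L(1)^{4}(\log^{+}\abs{L(1)})^{2}]<\infty$, and \citet{OuldHaye-2026} study renewal sampling of long-memory moving averages. The closest work, and the strongest result on the estimator known to us, is Theorem~1 of \citet{Bosserhoff-2026}. It gives asymptotic normality, for a growing sample size $n$ and for a growing window $[0,T]$, if the driving process $L$ has $4+\delta$ moments and the inter-arrival times have four moments and a bounded continuous density. It also assumes an anti-aliasing condition and the invertibility of a Hessian matrix.

In this paper we improve that theorem in four ways.
\begin{enumerate}[label=(\alph*)]
\item Four moments of $L$ suffice for asymptotic normality, and two suffice for almost sure consistency. No density and no moment of the inter-arrival times is needed, in either asymptotic regime.
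\item The fourth moment is necessary. For every finite-variance $L$ without it and every non-lattice sampling law, the estimation error multiplied by $\sqrt{n}$ diverges in probability.
\item In that case we find the rate and the stable limit under a domain of attraction condition.
\item For invertible CARMA models, the anti-aliasing and Hessian conditions hold automatically under all sampling laws considered by \citet{Bosserhoff-2026}, and many others.
\end{enumerate}
The results are stated in Section~\ref{sec:main}. Section~\ref{sec:periodogram} treats the integrated periodogram and Section~\ref{sec:estimator} the estimator. Section~\ref{sec:conclusion} lists some open questions. The Appendix contains the analytic lemmas, including the non-degeneracy result behind (b).

\section{Main definitions and results} \label{sec:main}

Let $L=(L(t))_{t\in\R}$ be a two-sided L\'evy process with L\'evy measure $\Pi$. For fixed orders $0\le q<p$, the parameter $\bt=(a_{1},\dots,a_{p},b_{0},\dots,b_{q-1})^{\top}$ determines the polynomials
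\[
  a(z)=z^{p}+a_{1}z^{p-1}+\dots+a_{p}, \qquad b(z)=b_{0}+\dots+b_{q-1}z^{q-1}+z^{q}.
\]
Let $A$ be the companion matrix with ones on the superdiagonal and last row $(-a_{p},\dots,-a_{1})$, let $\ep$ be the last unit vector of $\R^{p}$, and put $\bb=(b_{0},\dots,b_{q-1},1,0,\dots,0)^{\top}\in\R^{p}$. The state process and the CARMA process are
\[
  \mathbf{X}(t)=\int_{-\infty}^{t}e^{A(t-s)}\ep\,dL(s), \qquad Y(t)=\bb^{\top}\mathbf{X}(t)=\int_{\R}h(t-s)\,dL(s),
\]
where $h(t)=\bb^{\top}e^{At}\ep\I_{\{t\ge0\}}$. The Laplace transform of $h$ is $b/a$. Since $\ep,A\ep,\dots,A^{p-1}\ep$ span $\R^{p}$,
\begin{equation} \label{controllable}
  \bv^{\top}e^{At}\ep=0 \text{ for all } t \text{ in an open interval} \quad\Longrightarrow\quad \bv=\mathbf{0}.
\end{equation}
The sampling times $\tau=(\tau_{k})_{k\in\Z}$ are given by $\tau_{0}=0$ and $\tau_{k}-\tau_{k-1}=\nu_{k}$. We assume the following.
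\begin{enumerate}[label=(\textbf{H\arabic*})]
\item $L(1)$ has mean zero and variance $\sigma_{L}^{2}\in(0,\infty)$. \label{H1}
\item The $\nu_{k}$, $k\in\Z$, are i.i.d.\ with an arbitrary law $F$ on $(0,\infty)$, and are independent of $L$. \label{H2}
\item The parameter space $\Theta\subset\R^{p+q}$ is compact and contains the true value $\bt_{0}$ in its interior. For each $\bt\in\Theta$, $a$ and $b$ are coprime and the zeros of $a$ lie in the open left half-plane. \label{H3}
\end{enumerate}
We write $Y_{k}=Y(\tau_{k})$ and $N(T)=\#\{k\ge0:\tau_{k}\le T\}=\min\{k\ge 1:\tau_{k}>T\}$. We call $F$ \emph{non-lattice} if its support is not contained in any set $x+\Delta\Z$ with $\Delta>0$.

The autocovariance function of $Y$ is
\[
  \gamma_{Y}(t,\bt)=\sigma_{L}^{2}\int_{\R}h(s)h(s+t)\,ds=\sigma_{L}^{2}\,\bb^{\top}e^{A\abs{t}}\Sigma\bb,
  \qquad \Sigma=\int_{0}^{\infty}e^{As}\ep\ep^{\top}e^{A^{\top}s}\,ds,
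\]
and its Fourier transform is $\sigma_{L}^{2}\abs{b(\iu u)/a(\iu u)}^{2}$. Let $\mu(B)=\sum_{k\in\Z}\Pb(\tau_{k}\in B)$. The spectral density of the sampled process and its normalized version are
\begin{gather*}
  \phi_{Z}(u,\bt)=\frac{1}{2\pi}\int_{\R}e^{-\iu ut}\gamma_{Y}(t,\bt)\,\mu(dt),\\
  g(u,\bt)=\frac{\phi_{Z}(u,\bt)}{s^{2}(\bt)}, \quad\text{where}\quad s^{2}(\bt)=\int_{\R}\frac{\phi_{Z}(u,\bt)}{1+u^{2}}\,du.
\end{gather*}
If $F$ has a density, these are the quantities used by \citet{Bosserhoff-2026}, and we keep their anti-aliasing condition.
\begin{enumerate}[label=(\textbf{H\arabic*})]
\setcounter{enumi}{3}
\item If $\bt_{1},\bt_{2}\in\Theta$ and $g(\cdot,\bt_{1})=g(\cdot,\bt_{2})$ almost everywhere, then $\bt_{1}=\bt_{2}$. \label{H4}
\end{enumerate}
With the periodogram $I_{Z,n}(u)=(2\pi n)^{-1}\abs{\sum_{k=1}^{n}e^{-\iu u\tau_{k}}Y_{k}}^{2}$, put
\[
  \hat{K}_{n}(\bt)=\int_{\R}\frac{\log g(u,\bt)}{1+u^{2}}I_{Z,n}(u)\,du, \qquad
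  K(\bt)=\int_{\R}\frac{\log g(u,\bt)}{1+u^{2}}\phi_{Z}(u,\bt_{0})\,du.
\]
The Whittle estimator $\hat{\bt}_{n}$ of \citet{Lii-1992} is any measurable maximizer of $\hat{K}_{n}$ over $\Theta$. Quantities written without a parameter are evaluated at $\bt_{0}$, and $\nabla$ is the gradient in $\bt$.

The limit laws are expressed through $W=\nabla^{2}K(\bt_{0})$ and the weight functions
\[
  w_{\bt}(t)=\frac{1}{2\pi}\int_{\R}\frac{\log g(u,\bt)}{1+u^{2}}\cos(tu)\,du, \qquad \bw(t)=\nabla w_{\bt}(t)\big|_{\bt=\bt_{0}},
\]
which decay exponentially by Lemma~\ref{lemma:regularity} below. Define
\begin{align}
  \mathbf{H}_{k}&=\bw(0)Y_{k}^{2}+2\sum_{j<k}\bw(\tau_{k}-\tau_{j})Y_{j}Y_{k}, \label{def_H}\\
  \boldsymbol{\xi}(s)&=\sum_{j,k\in\Z}\bw(\tau_{k}-\tau_{j})h(\tau_{j}-s)h(\tau_{k}-s). \label{def_xi}
\end{align}
We will see that $\boldsymbol{\xi}(s)$ is the weight with which a squared jump of $L$ at time $s$ enters the score. If $\E[L(1)^{4}]<\infty$, we set $Q=\sum_{m\in\Z}\mathbf{Cov}(\mathbf{H}_{0},\mathbf{H}_{m})$.

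Throughout, a statement about the index $N$ is made \emph{both} for $N=n$ with $n\to\infty$ \emph{and} for $N=N(T)$ with $T\to\infty$.

\begin{theorem} \label{theorem:main}
Assume \ref{H1}--\ref{H4}. Then $\hat{\bt}_{N}\to\bt_{0}$ almost surely. Suppose in addition that $W$ is invertible.
\begin{enumerate}[label=(\roman*)]
\item If $\E[L(1)^{4}]<\infty$, then
\[
  \sqrt{N}(\hat{\bt}_{N}-\bt_{0})\xrightarrow{d}\mathcal{N}(\mathbf{0},W^{-1}QW^{-1}).
\]
\item If $\E[L(1)^{4}]=\infty$ and $F$ is non-lattice, then
\[
  \sqrt{N}\,\norm{\hat{\bt}_{N}-\bt_{0}}\xrightarrow{p}\infty.
\]
\end{enumerate}
\end{theorem}

Part (i) contains Theorem~1 of \citet{Bosserhoff-2026}. To describe what happens in case (ii), let $[L]$ be the quadratic variation of $L$ and $V(t)=[L](t)-\sigma_{L}^{2}t$. This is the compensated sum of the squared jumps, so
\[
  \E[e^{\iu zV(1)}]=e^{\Lambda(z)}, \qquad \Lambda(z)=\int_{\R}(e^{\iu zy^{2}}-1-\iu zy^{2})\,\Pi(dy).
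\]
For $\alpha\in(1,2]$ let $\Lambda_{\alpha}(z)=-\abs{z}^{\alpha}(1-\iu\operatorname{sgn}(z)\tan(\pi\alpha/2))$. The domain of attraction condition is as follows.
\begin{enumerate}[label=(\textbf{H\arabic*})]
\setcounter{enumi}{4}
\item There are $\alpha\in(1,2]$ and $r_{n}>0$ with $r_{n}/\sqrt{n}\to\infty$ such that $V(n)/r_{n}$ converges in distribution to the law with characteristic function $e^{\Lambda_{\alpha}}$. \label{H5}
\end{enumerate}

\begin{theorem} \label{theorem:stable}
Assume \ref{H1}--\ref{H5} and let $W$ be invertible. Then
\[
  \frac{N}{r_{N}}(\hat{\bt}_{N}-\bt_{0})\xrightarrow{d}-W^{-1}\mathbf{S},
\]
where $\mathbf{S}$ is the $\alpha$-stable random vector with
\[
  \E[e^{\iu\bx^{\top}\mathbf{S}}]=\exp\biggl(\E\int_{0}^{\tau_{1}}\Lambda_{\alpha}(\bx^{\top}\boldsymbol{\xi}(s))\,ds\biggr), \qquad \bx\in\R^{p+q}.
\]
If $F$ is non-lattice, then $\bx^{\top}\mathbf{S}$ is non-degenerate for every $\bx\ne\mathbf{0}$.
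\end{theorem}

The two structural hypotheses can usually be read off from the model.

\begin{proposition} \label{proposition:identifiability}
Assume \ref{H1}--\ref{H3}. Suppose that $\supp F$ has a finite accumulation point and that, for every $\bt\in\Theta$, the zeros of $b$ lie in the open left half-plane. Then \ref{H4} holds and $W$ is negative definite.
\end{proposition}

Some restriction on $b$ is unavoidable, because $b(z)=z+1$ and $b(z)=z-1$ give the same $g$ for every $F$. The condition on $F$ holds whenever $F$ is not purely atomic, and it implies that $F$ is non-lattice. Theorem~\ref{theorem:main} therefore gives the following characterization.

\begin{corollary} \label{corollary:iff}
Under the assumptions of Proposition~\ref{proposition:identifiability}, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\E[L(1)^{4}]<\infty$;
\item $\sqrt{N}(\hat{\bt}_{N}-\bt_{0})$ is asymptotically normal;
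\item $\sqrt{N}(\hat{\bt}_{N}-\bt_{0})$ is bounded in probability along some subsequence.
\end{enumerate}
\end{corollary}

We close the section with two examples. First, let $\Pi(\{\abs{y}>x\})\sim Cx^{-\rho}$ as $x\to\infty$, where $\rho>2$. For $\rho\le4$, the classical criteria \citep[Section XVII.5]{Feller-1971} give \ref{H5} with $\alpha=\rho/2$. Here $r_{n}$ is a multiple of $n^{2/\rho}$ if $\rho<4$ and of $\sqrt{n\log n}$ if $\rho=4$. In the setting of Corollary~\ref{corollary:iff} we obtain the following picture.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
tail index & rate of convergence & limit law \\ \hline
$\rho>4$ & $\sqrt{n}$ & normal \\ \hline
$\rho=4$ & $\sqrt{n/\log n}$ & normal \\ \hline
$2<\rho<4$ & $n^{1-2/\rho}$ & $(\rho/2)$-stable \\ \hline
\end{tabular}
\end{center}

Second, consider the Ornstein--Uhlenbeck process, for which $p=1$, $q=0$ and $h(t)=e^{-\theta t}\I_{\{t\ge0\}}$. Under Poisson sampling Corollary~\ref{corollary:iff} applies, so the rate $\sqrt{n}$ requires a fourth moment. Under equidistant sampling, $\nu_{k}\equiv\Delta$, the function $g(u,\theta)$ is proportional to $\abs{1-e^{-(\theta+\iu u)\Delta}}^{-2}$, so \ref{H4} holds and $W\ne0$. On $(0,\Delta]$ the function $\xi(s)$ is now a non-random multiple of $e^{2\theta_{0}s}$. Its integral is zero by \eqref{score_mean} and \eqref{transport} below, so $\xi$ vanishes. Lemma~\ref{lemma:decomposition} and \eqref{taylor} then give the rate $\sqrt{n}$ under \ref{H1} alone. Thus the non-lattice condition cannot simply be dropped from Theorem~\ref{theorem:main}~(ii), and in this model the loss of rate is caused by the irregular sampling.

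\section{Limit theorems for the integrated periodogram} \label{sec:periodogram}

In this section we assume \ref{H1}--\ref{H3}. Let $\cW$ be the space of continuous even functions $w:\R\to\R$ that decay exponentially. For $w\in\cW$ put
\[
  J_{n}=J_{n}(w)=\frac{1}{n}\sum_{j,k=1}^{n}w(\tau_{k}-\tau_{j})Y_{j}Y_{k}, \qquad J=J(w)=\int_{\R}w\,\gamma_{Y}\,d\mu.
\]
If $w(t)=(2\pi)^{-1}\int G(u)\cos(tu)\,du$ for an even integrable $G$, then Fubini's theorem gives $J_{n}=\int GI_{Z,n}\,du$ and $J=\int G\phi_{Z}\,du$.

Fix $w\in\cW$, and define $H_{k}$ and $\xi(s)$ by \eqref{def_H} and \eqref{def_xi} with $w$ in place of $\bw$. We write $C$ for constants that may change from line to line and $\norm{\cdot}_{r}$ for the $L^{r}(\Pb)$-norm. Choose $c>0$ with
\[
  \abs{w(t)}+\abs{h(t)}+\abs{\gamma_{Y}(t)}+\norm{e^{A\abs{t}}}\le Ce^{-2c\abs{t}},
\]
and set
\[
  \cL(z)=\E[e^{-z\nu_{1}}], \qquad R_{k}=\sum_{j\in\Z}e^{-c\abs{\tau_{j}-\tau_{k}}}.
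\]
We have $\norm{e^{-c\abs{\tau_{j}-\tau_{k}}}}_{r}=\cL(rc)^{\abs{j-k}/r}$ and $\cL(rc)<1$. Hence, whatever $F$ is, the stationary ergodic sequence $(R_{k})$ has moments of all orders. In particular $R_{n}^{2}=o(\sqrt{n})$ a.s., by the Borel--Cantelli lemma.

Let $\varepsilon_{k}=\int_{(\tau_{k-1},\tau_{k}]}e^{A(\tau_{k}-s)}\ep\,dL(s)$. Given $\tau$, these vectors are independent, and the law of $\varepsilon_{k}$ depends only on $\nu_{k}$. So the pairs $\zeta_{k}=(\nu_{k},\varepsilon_{k})$ are i.i.d. Put $\cF_{k}=\sigma(\zeta_{i}:i\le k)$. Since $Y_{k}=\sum_{i\le k}\bb^{\top}e^{A(\tau_{k}-\tau_{i})}\varepsilon_{i}$, the variable $H_{k}$ is a fixed function of $(\zeta_{k},\zeta_{k-1},\dots)$. The sequence $(H_{k})$ is therefore stationary and ergodic.

\begin{lemma} \label{lemma:lln}
We have $\E[H_{0}]=J$ and $\sup_{n}\abs{nJ_{n}-\sum_{k=1}^{n}H_{k}}<\infty$ a.s. Consequently $J_{n}\to J$ a.s.
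\end{lemma}
\begin{proof}
Conditioning on $\tau$ gives $\E[\abs{H_{0}}\mid\tau]\le CR_{0}$ and $\E[H_{0}]=J$. The supremum is at most $2\sum_{k\ge1}\sum_{j\le0}\abs{w(\tau_{k}-\tau_{j})Y_{j}Y_{k}}$, whose conditional mean given $\tau$ is at most $CR_{0}^{2}$. The last claim follows from the ergodic theorem.
\end{proof}

The next lemma handles the growing window. If $\E[\nu_{1}]=\infty$, then $N(T)$ need not be asymptotically deterministic, and the Anscombe argument used by \citet{Bosserhoff-2026} is not available. Under regular variation one would use the asymptotic independence of the Gaussian part and the jump part of the limit; see \citet{Kasahara-1984}. For a general $F$ we show instead that $N(T)$ is essentially determined by the long gaps, which carry little variance. Step 1 of the proof is the martingale approximation of \citet{Gordin-1969}, and the bound on $\E[N(T)]$ in Step 2 goes back to \citet{Erickson-1973}.

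\begin{lemma} \label{lemma:random_index}
Let $U_{k}=\Phi(\zeta_{k},\zeta_{k-1},\dots)$ be centered and square integrable, and suppose that $\sum_{m\ge0}\norm{\E[U_{m}\mid\cF_{0}]}_{2}<\infty$. Then $v=\sum_{m\in\Z}\E[U_{0}U_{m}]$ converges absolutely and
\[
  \frac{1}{\sqrt{N}}\sum_{k=1}^{N}U_{k}\xrightarrow{d}\mathcal{N}(0,v).
\]
\end{lemma}
\begin{proof}
\emph{Step 1: reduction to a martingale.} Absolute convergence follows from $\abs{\E[U_{0}U_{m}]}\le\norm{U_{0}}_{2}\norm{\E[U_{m}\mid\cF_{0}]}_{2}$ for $m\ge0$. Put $B_{k}=\sum_{m\ge1}\E[U_{k+m}\mid\cF_{k}]$ and $D_{k}=U_{k}+B_{k}-B_{k-1}$. Then $(D_{k})$ is a stationary ergodic sequence of square integrable $(\cF_{k})$-martingale differences, and
\[
  \sum_{k=1}^{n}U_{k}=S_{n}+B_{0}-B_{n}, \qquad S_{n}=\sum_{k=1}^{n}D_{k}.
\]
As $(B_{k})$ is stationary and square integrable, $B_{n}/\sqrt{n}\to0$ a.s.\ and $\E[D_{0}^{2}]=v$. Stationary ergodic martingale differences with finite variance obey Donsker's invariance principle \citep[Theorem 18.3]{Billingsley-1999}. This settles the case $N=n$. From now on $N=N(T)$, and we must show that $S_{N}/\sqrt{N}\xrightarrow{d}\mathcal{N}(0,v)$.

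\emph{Step 2: the order of $N$.} Let $n_{T}=T/\E[\nu_{1}\wedge T]$, which tends to infinity by dominated convergence. If $N\le k$, then $\sum_{i\le k}(\nu_{i}\wedge T)\ge T$, so $\Pb(N\le k)\le k/n_{T}$. Also $\sum_{i\le N}(\nu_{i}\wedge T)\le2T$, so $\E[N]\le2n_{T}$ by Wald's identity. Hence, for all $\delta>0$,
\begin{equation} \label{order_N}
  \Pb(\delta n_{T}\le N\le n_{T}/\delta)\ge1-3\delta.
\end{equation}

\emph{Step 3: averaging the short gaps.} Fix $M$ with $\Pb(\nu_{1}\le M)\ge1/2$, and let $m_{M}=\E[\nu_{1}\mid\nu_{1}\le M]\in(0,M]$. Set $\nu_{k}'=\nu_{k}$ if $\nu_{k}>M$ and $\nu_{k}'=m_{M}$ otherwise. Define $\tau_{k}'$ and $N'=N'(T)$ from $(\nu_{k}')$ in the same way as $\tau_{k}$ and $N$.

The sequence $\tau_{k}-\tau_{k}'$ is a centered random walk with bounded steps. By Kolmogorov's inequality, $\Delta_{T}=\max_{0\le k\le n_{T}/\delta}\abs{\tau_{k}-\tau_{k}'}=O_{p}(\sqrt{n_{T}})$. On $\{N\le n_{T}/\delta\}$ we have $\tau_{N}'>T-\Delta_{T}$ and $\tau_{N-1}'\le T+\Delta_{T}$. Since every $\nu_{k}'$ is at least $m_{M}$, this forces $\abs{N'-N}\le\Delta_{T}/m_{M}+1$. By \eqref{order_N},
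\begin{equation} \label{N_close}
  (N'-N)/n_{T}\xrightarrow{p}0.
\end{equation}

\emph{Step 4: splitting the martingale.} Let $D_{k}''=\E[D_{k}\mid\cF_{k-1},\nu_{k}']$ and $D_{k}'=D_{k}-D_{k}''$, with partial sums $S_{n}''$ and $S_{n}'$. Both are stationary ergodic $(\cF_{k})$-martingale differences. On $\{\nu_{k}>M\}$ we have $D_{k}''=\E[D_{k}\I_{\{\nu_{k}>M\}}\mid\cF_{k-1},\nu_{k}']$. On $\{\nu_{k}\le M\}$ we have
\[
  D_{k}''=\frac{\E[D_{k}\I_{\{\nu_{k}\le M\}}\mid\cF_{k-1}]}{\Pb(\nu_{1}\le M)}
  =-\frac{\E[D_{k}\I_{\{\nu_{k}>M\}}\mid\cF_{k-1}]}{\Pb(\nu_{1}\le M)}.
\]
Thus $\norm{D_{0}''}_{2}\le3\norm{D_{0}\I_{\{\nu_{0}>M\}}}_{2}\to0$ as $M\to\infty$. By Doob's inequality and \eqref{order_N}, for all $\eta,\delta>0$ and all $T$,
\begin{equation} \label{small_part}
  \Pb(\abs{S_{N}''}>\eta\sqrt{N})\le3\delta+\frac{\norm{D_{0}''}_{2}^{2}}{\eta^{2}\delta^{2}}.
\end{equation}

\emph{Step 5: the main part.} Let $\mathcal{G}_{k}=\cF_{k}\vee\sigma(\nu_{i}':i\ge1)$. Since $(\nu_{i}')_{i>k}$ is independent of $\cF_{k}$, conditioning an $\cF_{k}$-measurable variable on $\mathcal{G}_{k-1}$ is the same as conditioning it on $(\cF_{k-1},\nu_{k}')$, for $k\ge1$. In particular $\E[D_{k}'\mid\mathcal{G}_{k-1}]=0$. The index $N'$ is $\mathcal{G}_{0}$-measurable and at most $T/m_{M}+1$. So $D_{k}'\I_{\{k\le N'\}}/\sqrt{N'}$, $k\ge1$, is a martingale difference array for $(\mathcal{G}_{k})$. Since $N'\to\infty$ a.s., the ergodic theorem gives, for each $x\ge0$,
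\[
  \frac{1}{N'}\sum_{k=1}^{N'}\E[(D_{k}')^{2}\I_{\{\abs{D_{k}'}\ge x\}}\mid\mathcal{G}_{k-1}]\to\E[(D_{0}')^{2}\I_{\{\abs{D_{0}'}\ge x\}}] \quad\text{a.s.}
\]
Taking $x=0$ shows that the conditional variance converges to the constant $\norm{D_{0}'}_{2}^{2}$. Letting $x\to\infty$ gives the conditional Lindeberg condition. The martingale central limit theorem \citep[Corollary 3.1]{Hall-1980} now yields $S_{N'}'/\sqrt{N'}\xrightarrow{d}\mathcal{N}(0,\norm{D_{0}'}_{2}^{2})$.

By the invariance principle, the processes $(S_{\lfloor n_{T}t\rfloor}'/\sqrt{n_{T}})_{t\ge0}$ are asymptotically equicontinuous on compact intervals. With \eqref{order_N} and \eqref{N_close}, this gives $(S_{N}'-S_{N'}')/\sqrt{N}\xrightarrow{p}0$ and $N'/N\xrightarrow{p}1$. Hence $S_{N}'/\sqrt{N}\xrightarrow{d}\mathcal{N}(0,\norm{D_{0}'}_{2}^{2})$. Finally let $M\to\infty$. Then $\norm{D_{0}'}_{2}^{2}\to v$, and \eqref{small_part} completes the proof.
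\end{proof}

Write $\bar{J}_{n}=\E[J_{n}\mid\tau]=n^{-1}\sum_{j,k=1}^{n}(w\gamma_{Y})(\tau_{k}-\tau_{j})$.

\begin{lemma} \label{lemma:clt}
\begin{enumerate}[label=(\roman*)]
\item If $\E[L(1)^{4}]<\infty$, then $\sqrt{N}(J_{N}-J)\xrightarrow{d}\mathcal{N}(0,\sigma_{J}^{2})$, where $\sigma_{J}^{2}=\sum_{m\in\Z}\mathbf{Cov}(H_{0},H_{m})$.
\item Without this moment condition, $\sqrt{N}(\bar{J}_{N}-J)$ is bounded in probability.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The fourth cumulant of $\int f\,dL$ is $\int y^{4}\,\Pi(dy)\int f^{4}\,ds$, so $\mathbf{X}(0)$ has finite fourth moments. Therefore $\E[H_{0}^{2}\mid\tau]\le CR_{0}^{2}$. For $j,m\ge1$ let $Y_{j}^{\circ}=Y_{j}-\bb^{\top}e^{A\tau_{j}}\mathbf{X}(0)$ and
\[
  H_{m}^{\circ}=w(0)(Y_{m}^{\circ})^{2}+2\sum_{j=1}^{m-1}w(\tau_{m}-\tau_{j})Y_{j}^{\circ}Y_{m}^{\circ}.
\]
This is a function of $\zeta_{1},\dots,\zeta_{m}$, so it is independent of $\cF_{0}$. Given $\tau$, the $L^{4}$-norms of $Y_{j}$ and $Y_{j}^{\circ}$ are at most $C$, and that of $Y_{j}-Y_{j}^{\circ}$ is at most $Ce^{-2c\tau_{j}}$. By the inequalities of Minkowski and H\"older,
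\begin{align*}
  \E[(H_{m}-H_{m}^{\circ})^{2}\mid\tau]^{1/2}
  &\le C\sum_{j\le0}e^{-2c(\tau_{m}-\tau_{j})}+C\sum_{j=1}^{m}e^{-2c(\tau_{m}-\tau_{j})}e^{-2c\tau_{j}}\\
  &\le Ce^{-2c\tau_{m}}(R_{0}+m).
\end{align*}
It follows that
\[
  \norm{\E[H_{m}-J\mid\cF_{0}]}_{2}\le2\norm{H_{m}-H_{m}^{\circ}}_{2}\le C(1+m)\cL(8c)^{m/4},
\]
which is summable. Now apply Lemmas~\ref{lemma:lln} and~\ref{lemma:random_index} with $U_{k}=H_{k}-J$.

(ii) Repeat the argument with every product $Y_{j}Y_{k}$ and $Y_{j}^{\circ}Y_{k}^{\circ}$ replaced by $\gamma_{Y}(\tau_{k}-\tau_{j})$. These are bounded, so no moment condition is needed.
\end{proof}

We turn to infinite fourth moments. From \eqref{def_xi},
\[
  \abs{\xi(s)}\le CR_{i}^{2}e^{-4c(\tau_{i}-s)} \qquad\text{for } s\in(\tau_{i-1},\tau_{i}].
\]
Let $\Psi$ be measurable with $\abs{\Psi(z)}\le C(\abs{z}+z^{2})$. The integrals of $\Psi(\xi(s))$ over the intervals $(\tau_{i-1},\tau_{i}]$ are then stationary, ergodic and integrable, even if $\E[\nu_{1}]=\infty$. Therefore
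\begin{equation} \label{ergodic_xi}
  \frac{1}{n}\int_{0}^{\tau_{n}}\Psi(\xi(s))\,ds\to\E\int_{0}^{\tau_{1}}\Psi(\xi(s))\,ds \quad\text{a.s.}
\end{equation}
The next lemma isolates the only part of $J_{n}$ that is sensitive to the tails of $L$. Separating the diagonal of a quadratic form is a classical device; see \citet{Davis-1986} and, for L\'evy noise, \citet{Spangenberg-2015} and \citet{Bai-2016}.

\begin{lemma} \label{lemma:decomposition}
We have
\[
  N(J_{N}-J)=\int_{(0,\tau_{N}]}\xi(s)\,dV(s)+O_{p}(\sqrt{N}).
\]
\end{lemma}
\begin{proof}
We condition on $\tau$. The kernel
\[
  \kappa_{n}(s,s')=\sum_{j,k=1}^{n}w(\tau_{k}-\tau_{j})h(\tau_{j}-s)h(\tau_{k}-s')
\]
is then deterministic and symmetric. It\^o's product formula, applied to each $Y_{j}Y_{k}$, gives
\[
  nJ_{n}=n\bar{J}_{n}+\int_{\R}\kappa_{n}(s,s)\,dV(s)+E_{n}, \qquad
  E_{n}=2\int_{\R}\int_{(-\infty,s)}\kappa_{n}(s,s')\,dL(s')\,dL(s).
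\]
The first term is handled by Lemma~\ref{lemma:clt}~(ii).

The It\^o isometry, which needs only second moments of $L$, gives
\[
  \E[E_{n}^{2}\mid\tau]=2\sum_{j,k,l,m=1}^{n}w(\tau_{k}-\tau_{j})\gamma_{Y}(\tau_{l}-\tau_{k})w(\tau_{m}-\tau_{l})\gamma_{Y}(\tau_{j}-\tau_{m}).
\]
The closed path $\tau_{j},\tau_{k},\tau_{l},\tau_{m},\tau_{j}$ has length at least $\frac{2}{3}(\abs{\tau_{k}-\tau_{j}}+\abs{\tau_{l}-\tau_{j}}+\abs{\tau_{m}-\tau_{j}})$. So the sum is at most $C\sum_{j=1}^{n}R_{j}^{3}$, which is $O(n)$ a.s.\ by the ergodic theorem.

It remains to compare $\kappa_{n}(s,s)$ with $\xi(s)\I_{(0,\tau_{n}]}(s)$. Both vanish for $s>\tau_{n}$. For $s\le0$ we have $\abs{\kappa_{n}(s,s)}\le CR_{0}^{2}e^{4cs}$. For $0<s\le\tau_{n}$, the difference consists of the terms of \eqref{def_xi} with $\max(j,k)>n$. If $j\le k$ and $k>n$, then
\[
  \int_{-\infty}^{\tau_{n}}\abs{h(\tau_{j}-s)h(\tau_{k}-s)}\,ds
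  \le C\int_{-\infty}^{\tau_{j}\wedge\tau_{n}}e^{-2c(\tau_{j}+\tau_{k}-2s)}\,ds
  \le Ce^{-2c(\abs{\tau_{j}-\tau_{n}}+\abs{\tau_{k}-\tau_{n}})}.
\]
The two functions therefore differ in $L^{1}(\R)$ by at most $C(R_{0}^{2}+R_{n}^{2})=o(\sqrt{n})$ a.s. Since $[L]$ is increasing, $\E\abs{\int f\,dV}\le2\sigma_{L}^{2}\int\abs{f}\,ds$ for deterministic $f$. So the two integrals against $V$ differ by $o(\sqrt{n})$ in conditional mean.

These conditional bounds hold for almost every $\tau$, and $N$ is a function of $\tau$ that tends to infinity. Markov's inequality given $\tau$ thus proves the claim for both choices of $N$.
\end{proof}

\begin{lemma} \label{lemma:heavy}
\begin{enumerate}[label=(\roman*)]
\item If $\E[L(1)^{4}]=\infty$ and $\E\int_{0}^{\tau_{1}}\xi(s)^{2}\,ds>0$, then $\sqrt{N}\abs{J_{N}-J}\xrightarrow{p}\infty$.
\item Under \ref{H5},
\[
  \E\bigl[e^{\iu N(J_{N}-J)/r_{N}}\bigr]\to\exp\biggl(\E\int_{0}^{\tau_{1}}\Lambda_{\alpha}(\xi(s))\,ds\biggr).
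\]
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:decomposition} we may replace $N(J_{N}-J)$ by $\Gamma_{N}=\int_{(0,\tau_{N}]}\xi\,dV$. Since $V$ is a L\'evy process independent of $\tau$,
\begin{equation} \label{conditional_cf}
  \E[e^{\iu z\Gamma_{n}}\mid\tau]=\exp\biggl(\int_{0}^{\tau_{n}}\Lambda(z\xi(s))\,ds\biggr).
\end{equation}
Almost sure limits of such conditional characteristic functions along $n$ persist along $N(T)$. By bounded convergence they also hold for the unconditional ones.

(i) Fix $z\ne0$ and $M>0$. We use that $1-\cos t\ge t^{2}/3$ for $\abs{t}\le1$. For $n\ge z^{2}M^{6}$,
\begin{align*}
  -\log\bigl\lvert\E[e^{\iu z\Gamma_{n}/\sqrt{n}}\mid\tau]\bigr\rvert
  &=\int_{0}^{\tau_{n}}\int_{\R}\Bigl(1-\cos\frac{z\xi(s)y^{2}}{\sqrt{n}}\Bigr)\,\Pi(dy)\,ds\\
  &\ge\frac{z^{2}}{3}\int_{\abs{y}\le M}y^{4}\,\Pi(dy)\cdot\frac{1}{n}\int_{0}^{\tau_{n}}\xi(s)^{2}\I_{\{\abs{\xi(s)}\le M\}}\,ds.
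\end{align*}
The assumption $\E[L(1)^{4}]=\infty$ is equivalent to $\int y^{4}\,\Pi(dy)=\infty$ \citep[Theorem 25.3]{Sato-1999}. Let $n\to\infty$ using \eqref{ergodic_xi}, and then let $M\to\infty$. The left-hand side tends to infinity a.s., so the characteristic function of $\Gamma_{N}/\sqrt{N}$ tends to zero at every $z\ne0$. Esseen's concentration inequality,
\[
  \Pb(\abs{X}\le x)\le Cx\int_{-1/x}^{1/x}\abs{\E[e^{\iu zX}]}\,dz,
\]
now gives $\abs{\Gamma_{N}}/\sqrt{N}\xrightarrow{p}\infty$.

(ii) Put $\lambda_{n}(z)=n\Lambda(z/r_{n})$. By \ref{H5}, $\lambda_{n}\to\Lambda_{\alpha}$ pointwise \citep[Lemma 7.7]{Sato-1999}. For $t>0$, the real and imaginary parts of $e^{\iu t}-1-\iu t$ are both non-positive, and the sum of their absolute values is comparable to $t\wedge t^{2}$. Hence $\abs{\Lambda(z)}$ is comparable, with universal constants, to $\int(\abs{z}y^{2})\wedge(z^{2}y^{4})\,\Pi(dy)$. It follows that
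\[
  \abs{\lambda_{n}(z)}\le C(\abs{z}+z^{2})\abs{\lambda_{n}(1)}\le C(\abs{z}+z^{2}),
\]
uniformly in $n$. Let $\Psi_{m}=\sup_{n\ge m}\abs{\lambda_{n}-\Lambda_{\alpha}}$. By \eqref{ergodic_xi}, almost surely,
\[
  \limsup_{n\to\infty}\frac{1}{n}\int_{0}^{\tau_{n}}\abs{\lambda_{n}(\xi(s))-\Lambda_{\alpha}(\xi(s))}\,ds\le\E\int_{0}^{\tau_{1}}\Psi_{m}(\xi(s))\,ds.
\]
The right-hand side tends to zero as $m\to\infty$, by dominated convergence. Using \eqref{ergodic_xi} once more, we see that the exponent in \eqref{conditional_cf} at $z=1/r_{n}$ converges a.s.\ to $\E\int_{0}^{\tau_{1}}\Lambda_{\alpha}(\xi(s))\,ds$.
\end{proof}

\section{Limit theorems for the estimator} \label{sec:estimator}

We need two further facts, which are proved in Appendices~\ref{sec:regularity} and~\ref{sec:nondegeneracy}. Let $\Theta_{1}$ be the closed $\epsilon$-neighborhood of $\Theta$, with $\epsilon>0$ so small that the zeros of $a$ stay in the open left half-plane on $\Theta_{1}$.

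\begin{lemma} \label{lemma:regularity}
Assume \ref{H1}--\ref{H3}. The function $\log g(u,\bt)$ is smooth in $\bt$. For every multi-index $\beta$, including $\beta=0$, the derivative $\partial_{\bt}^{\beta}\log g$ is bounded on $\R\times\Theta_{1}$, and $\partial_{\bt}^{\beta}w_{\bt}\in\cW$ for all $\bt\in\Theta_{1}$.
\end{lemma}

\begin{lemma} \label{lemma:nondegeneracy}
Assume \ref{H1}--\ref{H3}, and let $W$ be invertible and $F$ non-lattice. Then $\E\int_{0}^{\tau_{1}}(\bx^{\top}\boldsymbol{\xi}(s))^{2}\,ds>0$ for every $\bx\ne\mathbf{0}$.
\end{lemma}

By Lemma~\ref{lemma:regularity} we may differentiate under the integral sign. We also have $\hat{K}_{n}(\bt)=J_{n}(w_{\bt})$ and $K(\bt)=J(w_{\bt})$, and likewise for all derivatives. For each $\bt$, the function $g(u,\bt)/(1+u^{2})$ is a probability density. As in \citet{Lii-1992}, Jensen's inequality and \ref{H4} show that $\bt_{0}$ is the unique maximizer of $K$ on $\Theta$. Differentiating the identity $\int g(u,\bt)(1+u^{2})^{-1}\,du=1$ once and twice gives
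\begin{gather}
  J(\bw)=\nabla K(\bt_{0})=\mathbf{0}, \label{score_mean}\\
  -W=\int_{\R}\nabla\log g\,(\nabla\log g)^{\top}\frac{\phi_{Z}}{1+u^{2}}\,du=\int_{\R}\bw\,(\nabla\gamma_{Y})^{\top}\,d\mu. \label{W_formula}
\end{gather}
The last equality follows from $\nabla\phi_{Z}=\phi_{Z}(\nabla\log g+\nabla\log s^{2})$, \eqref{score_mean} and Fubini's theorem.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Let $\hat{s}_{n}^{2}=\int I_{Z,n}(u)(1+u^{2})^{-1}\,du=J_{n}(e^{-\abs{\cdot}}/2)$. By Lemma~\ref{lemma:lln}, $\hat{s}_{n}^{2}\to s^{2}(\bt_{0})$ a.s. Since $I_{Z,n}\ge0$, Lemma~\ref{lemma:regularity} gives
\begin{equation} \label{lipschitz}
  \abs{\hat{K}_{n}(\bt)-\hat{K}_{n}(\bt')}+\norm{\nabla^{2}\hat{K}_{n}(\bt)-\nabla^{2}\hat{K}_{n}(\bt')}\le C\hat{s}_{n}^{2}\norm{\bt-\bt'}
\end{equation}
for $\bt,\bt'\in\Theta$ with $\norm{\bt-\bt'}\le\epsilon$. By Lemma~\ref{lemma:lln}, almost surely $\hat{K}_{n}\to K$ on a countable dense subset of $\Theta$. By \eqref{lipschitz} the convergence is uniform on $\Theta$. As $K$ is continuous with unique maximizer $\bt_{0}$, we obtain $\hat{\bt}_{n}\to\bt_{0}$ a.s. The same holds along $N(T)$, since $N(T)\to\infty$ a.s.

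Almost surely, for large $n$ the point $\hat{\bt}_{n}$ lies in an open ball around $\bt_{0}$ contained in $\Theta$. Then $\nabla\hat{K}_{n}(\hat{\bt}_{n})=\mathbf{0}$, and so
\begin{equation} \label{taylor}
  W_{n}(\hat{\bt}_{n}-\bt_{0})=-J_{n}(\bw), \qquad W_{n}=\int_{0}^{1}\nabla^{2}\hat{K}_{n}(\bt_{0}+t(\hat{\bt}_{n}-\bt_{0}))\,dt.
\end{equation}
Lemma~\ref{lemma:lln} and \eqref{lipschitz} give $W_{n}\to W$ a.s.

For (i), apply Lemma~\ref{lemma:clt}~(i) to $w=\bx^{\top}\bw$. By \eqref{score_mean} and the Cram\'er--Wold device, $\sqrt{N}J_{N}(\bw)\xrightarrow{d}\mathcal{N}(\mathbf{0},Q)$. The claim follows from \eqref{taylor} and Slutsky's lemma.

For (ii), Lemmas~\ref{lemma:heavy}~(i) and~\ref{lemma:nondegeneracy} give $\sqrt{N}\norm{J_{N}(\bw)}\xrightarrow{p}\infty$. By \eqref{taylor}, eventually $\norm{J_{N}(\bw)}\le2\norm{W}\,\norm{\hat{\bt}_{N}-\bt_{0}}$, which proves the claim.
\end{proof}

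\begin{proof}[Proof of Theorem~\ref{theorem:stable}]
Apply Lemma~\ref{lemma:heavy}~(ii) to $w=\bx^{\top}\bw$ for each $\bx$. The limit is continuous in $\bx$ by dominated convergence, so L\'evy's continuity theorem gives $NJ_{N}(\bw)/r_{N}\xrightarrow{d}\mathbf{S}$. The vector $\mathbf{S}$ is $\alpha$-stable because $\Lambda_{\alpha}$ is positively homogeneous of degree $\alpha$. The asserted convergence follows from \eqref{taylor}. Finally,
\[
  \abs{\E[e^{\iu\bx^{\top}\mathbf{S}}]}=\exp\biggl(-\E\int_{0}^{\tau_{1}}\abs{\bx^{\top}\boldsymbol{\xi}(s)}^{\alpha}\,ds\biggr).
\]
By Lemma~\ref{lemma:nondegeneracy}, this is less than one if $\bx\ne\mathbf{0}$ and $F$ is non-lattice.
\end{proof}

The function $\tilde{s}^{2}=s^{2}/\sigma_{L}^{2}$ is positive, continuous and free of $\sigma_{L}^{2}$. So the variance estimator $\hat{s}_{N}^{2}/\tilde{s}^{2}(\hat{\bt}_{N})$ considered by \citet{Bosserhoff-2026} also converges to $\sigma_{L}^{2}$ almost surely under \ref{H1}--\ref{H4}.

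\section{Concluding remarks} \label{sec:conclusion}

For finite-variance noise and non-lattice sampling, a finite fourth moment is exactly what the Whittle estimator needs to converge at rate $\sqrt{n}$, once the model is identifiable and $W$ is invertible. The reason is that each squared jump of $L$ enters the score with a weight that has mean zero but does not vanish. For lattice sampling, Lemmas~\ref{lemma:decomposition} and~\ref{lemma:heavy} still show that the rate $\sqrt{n}$ holds if and only if $\E[L(1)^{4}]<\infty$ or $\E\int_{0}^{\tau_{1}}\norm{\boldsymbol{\xi}(s)}^{2}\,ds=0$. We have not classified the lattice models for which the second alternative occurs.

Three other questions are left open. As in the earlier work, the criterion $\hat{K}_{n}$ uses the law $F$, and we have not studied the effect of estimating it. We have not treated noise with infinite variance. Finally, our negative result concerns this particular estimator, and another one may recover the rate $\sqrt{n}$ under second moments.

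\appendix

\section{Regularity of the spectral density} \label{sec:regularity}

\subsection{Uniform bounds and analyticity}

\begin{proof}[Proof of Lemma~\ref{lemma:regularity}]
\emph{Upper bounds.} By compactness there are $D>0$ and a contour in $\{\operatorname{Re}z\le-2D\}$ that encloses the eigenvalues of $A$ for all $\bt\in\Theta_{1}$. Differentiating $e^{At}=(2\pi\iu)^{-1}\oint e^{zt}(z-A)^{-1}\,dz$ gives $\norm{\partial_{\bt}^{\beta}e^{At}}\le C_{\beta}e^{-2Dt}$ for $t\ge0$. Hence $\abs{\partial_{\bt}^{\beta}\gamma_{Y}(t,\bt)}\le C_{\beta}e^{-2D\abs{t}}$ on $\Theta_{1}$. For every $x>0$,
\[
  \int_{\R}e^{-x\abs{t}}\,\mu(dt)=\frac{1+\cL(x)}{1-\cL(x)}<\infty.
\]
So each $\partial_{\bt}^{\beta}\phi_{Z}(\cdot,\bt)$ extends holomorphically to the strip $\abs{\operatorname{Im}u}\le D$. There it is bounded together with its $u$-derivative, uniformly over $\Theta_{1}$.

\emph{Lower bound.} Fix $\bt\in\Theta_{1}$, and let $h$, $A$, $\bb$ and $\gamma_{Y}$ refer to $\bt$. For bounded measurable $f$ we claim that
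\begin{equation} \label{transport}
  \sigma_{L}^{2}\,\E\int_{\tau_{-1}}^{0}\sum_{j,k\in\Z}f(\tau_{k}-\tau_{j})h(\tau_{j}-s)h(\tau_{k}-s)\,ds=\int_{\R}f\,\gamma_{Y}\,d\mu.
\end{equation}
The sequence $(\tau_{i+j}-\tau_{j})_{i\in\Z}$ has the law of $\tau$. So the term with $k=j+m$ equals
\[
  \sigma_{L}^{2}\,\E\biggl[f(\tau_{m})\int_{\tau_{-j-1}}^{\tau_{-j}}h(-s)h(\tau_{m}-s)\,ds\biggr].
\]
Summing over $j$ gives $\E[f(\tau_{m})\gamma_{Y}(\tau_{m})]$, and summing over $m$ gives \eqref{transport}. The same computation with absolute values justifies the interchanges.

Now take $f(t)=e^{-\iu ut}$ with $u$ real, and put
\[
  \bv_{i}=\sum_{k\ge i}e^{(A^{\top}-\iu u)(\tau_{k}-\tau_{i})}\bb, \qquad
  \bar{\Sigma}=\E\int_{0}^{\nu_{0}}e^{At}\ep\ep^{\top}e^{A^{\top}t}\,dt.
\]
For $s\in(\tau_{-1},0)$, the double sum in \eqref{transport} equals $\abs{\ep^{\top}e^{-A^{\top}s}\bv_{0}}^{2}$. Since $\bv_{0}$ is independent of $\nu_{0}=-\tau_{-1}$, we obtain
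\[
  2\pi\phi_{Z}(u,\bt)=\sigma_{L}^{2}\,\E[\bv_{0}^{*}\bar{\Sigma}\bv_{0}].
\]
The matrix $\bar{\Sigma}$ is continuous in $\bt$ and positive definite by \eqref{controllable}. Moreover $\bb=\bv_{0}-e^{(A^{\top}-\iu u)\nu_{1}}\bv_{1}$, where $\bv_{1}$ has the law of $\bv_{0}$. Thus $1\le\norm{\bb}^{2}\le C\,\E[\norm{\bv_{0}}^{2}]$. It follows that $\phi_{Z}$ is bounded away from zero on $\R\times\Theta_{1}$, and hence so is $s^{2}$.

\emph{Conclusion.} As the $u$-derivative is bounded, $\operatorname{Re}\phi_{Z}$ stays bounded away from zero on a strip $\abs{\operatorname{Im}u}\le D'$ with $0<D'<1$. On this strip every $\partial_{\bt}^{\beta}\log g$ is holomorphic in $u$ and bounded, uniformly over $\Theta_{1}$. Since $g$ is even in $u$,
\[
  \partial_{\bt}^{\beta}w_{\bt}(t)=\frac{1}{2\pi}\int_{\R}e^{\iu ut}\,\frac{\partial_{\bt}^{\beta}\log g(u,\bt)}{1+u^{2}}\,du.
\]
Moving the line of integration to $\operatorname{Im}u=D'\operatorname{sgn}t$ gives $\abs{\partial_{\bt}^{\beta}w_{\bt}(t)}\le C_{\beta}e^{-D'\abs{t}}$.
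\end{proof}

\subsection{Identifiability}

\begin{proof}[Proof of Proposition~\ref{proposition:identifiability}]
Let $f$ be even and exponentially decaying, and suppose that it agrees on $[0,\infty)$ with an entire function. If $\int e^{-\iu ut}f(t)\,\mu(dt)=0$ for almost all $u$, then $f\equiv0$. Indeed, the finite signed measure $f\mu$ is zero, so $f$ vanishes on $\supp\mu\supset\supp F$, and this set has an accumulation point.

Suppose that $g(\cdot,\bt_{1})=g(\cdot,\bt_{2})$ almost everywhere. The observation above gives $\gamma_{Y}(\cdot,\bt_{1})=\lambda\gamma_{Y}(\cdot,\bt_{2})$ for some $\lambda>0$. Taking Fourier transforms, the rational functions $b(z)b(-z)/(a(z)a(-z))$ of the two parameters are proportional. The zeros and poles of such a function in the left half-plane are exactly the zeros of $b$ and of $a$, with multiplicities. Both polynomials are monic, so $\bt_{1}=\bt_{2}$.

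By \eqref{W_formula}, $W$ is negative semidefinite. Suppose that $\bx^{\top}W\bx=0$, and denote by a dot the derivative at $\bt_{0}$ in direction $\bx$. Then $\dot{g}=0$, so $\dot{\phi}_{Z}=\lambda\phi_{Z}$ for some real $\lambda$. The observation above gives $\dot{\gamma}_{Y}=\lambda\gamma_{Y}$. Taking Fourier transforms, we find
\[
  \chi(z)+\chi(-z)=\lambda, \qquad\text{where } \chi=\dot{b}/b-\dot{a}/a.
\]
All poles of $\chi$ lie in the open left half-plane, so they cannot cancel those of $\chi(-z)$. Hence $\chi$ has no poles. It vanishes at infinity, so $\chi=0$, that is, $\dot{b}a=\dot{a}b$. As $a$ and $b$ are coprime and $\deg\dot{a}<p$, we get $\dot{a}=0$ and then $\dot{b}=0$. Thus $\bx=\mathbf{0}$.
\end{proof}

\section{Non-degeneracy of the jump weight} \label{sec:nondegeneracy}

We now prove Lemma~\ref{lemma:nondegeneracy}. Let $\bx\ne\mathbf{0}$, $w=\bx^{\top}\bw$ and $\xi=\bx^{\top}\boldsymbol{\xi}$, and suppose for a contradiction that $\E\int_{0}^{\tau_{1}}\xi(s)^{2}\,ds=0$.

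\subsection{Reduction to the Ornstein--Uhlenbeck process}

For $t\ge0$ let
\[
  \Xi_{i}(t)=\sum_{j,k\ge i}w(\tau_{k}-\tau_{j})h(t+\tau_{j}-\tau_{i})h(t+\tau_{k}-\tau_{i}).
\]
This is a quadratic form in $e^{At}\ep$ with almost surely finite coefficients, so it is analytic in $t$. For $0\le t<\nu_{i}$ it equals $\xi(\tau_{i}-t)$. By our assumption and stationarity, $\Xi_{0}$ and $\Xi_{1}$ vanish identically a.s. Put $\psi(t)=w(t)e^{A^{\top}t}\bb$ for $t\ge0$. Then
\[
  0=\Xi_{0}(t)-\Xi_{1}(t+\nu_{1})=h(t)\Bigl(w(0)\bb+2\sum_{k\ge1}\psi(\tau_{k})\Bigr)^{\top}e^{At}\ep.
\]
Since $h$ is not identically zero, \eqref{controllable} yields
\begin{equation} \label{constant_sum}
  w(0)\bb+2\sum_{k\ge1}\psi(\tau_{k})=\mathbf{0} \quad\text{a.s.}
\end{equation}

Exchanging $\nu_{k}$ and $\nu_{k+1}$ preserves the law of $\tau$ and alters only the single point $\tau_{k}$. So \eqref{constant_sum} gives $\psi(\tau_{k-1}+\nu_{k})=\psi(\tau_{k-1}+\nu_{k+1})$ a.s. By continuity, $\psi(t_{1}+\dots+t_{k})$ does not change when one of $t_{1},\dots,t_{k}\in\supp F$ is replaced by another point of $\supp F$. Replacing them one at a time, we find vectors $\mathbf{d}_{k}$ such that
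\begin{equation} \label{constant_terms}
  \psi(t_{1}+\dots+t_{k})=\mathbf{d}_{k} \qquad\text{for all } k\ge1 \text{ and } t_{1},\dots,t_{k}\in\supp F.
\end{equation}
If all $\mathbf{d}_{k}$ were zero, then $w(\tau_{k})=0$ a.s.\ for all $k\ge1$, and $w(0)=0$ by \eqref{constant_sum}. Then $w=0$ $\mu$-almost everywhere, and \eqref{W_formula} would give $\bx^{\top}W=\mathbf{0}$. This is impossible, so some $\mathbf{d}_{k}$ is non-zero.

This has two consequences. First, $\supp F$ is bounded, because $\psi(t)\to\mathbf{0}$ as $t\to\infty$. Second, all differences of points of $\supp F$ belong to the set
\[
  \{t\in\R:e^{A^{\top}t}\bb\in\R\bb\}.
\]
This set is a closed subgroup of $\R$. Since $F$ is non-lattice, it is all of $\R$. Hence $\bb$ is an eigenvector of $A^{\top}$, the kernel $h$ is a single exponential, and $b/a$ has a single simple pole. As $a$ and $b$ are coprime, $p=1$.

\subsection{The Ornstein--Uhlenbeck case}

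Let $p=1$ and $\bar{\nu}=\max\supp F<\infty$. Write $\theta=\theta_{0}>0$ and, without loss of generality, take $\bx=1$. We will show that
\begin{equation} \label{exact_decay}
  \lim_{t\to\infty}t^{-1}\log\abs{w(t)}\in\{-1,-\theta\}.
\end{equation}
Since $\psi(t)=w(t)e^{-\theta t}$, it then follows that $t^{-1}\log\abs{\psi(t)}\to-\lambda$ for some $\lambda\in(0,\infty)$. Choose $0<t_{1}<t_{2}$ in $\supp F$. By \eqref{constant_terms}, $\psi(kt_{1})=\psi(kt_{2})$ for all $k$. This forces $\lambda t_{1}=\lambda t_{2}$, which is the desired contradiction.

To prove \eqref{exact_decay}, note that $\cL$ is now entire. Put $\cL_{\pm}=\cL(\theta\pm\iu u)$ and $\cL_{\pm}'=\cL'(\theta\pm\iu u)$. Summing the geometric series in the definition of $\phi_{Z}$ gives
\[
  2\pi\phi_{Z}(u,\theta)=\gamma_{Y}(0,\theta)\,\frac{1-\cL_{+}\cL_{-}}{(1-\cL_{+})(1-\cL_{-})}.
\]
Hence, for a constant $c_{0}$,
\begin{equation} \label{score_OU}
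  \partial_{\theta}\log g=\biggl(c_{0}-\frac{\cL_{+}'\cL_{-}+\cL_{+}\cL_{-}'}{1-\cL_{+}\cL_{-}}\biggr)+\frac{\cL_{+}'}{1-\cL_{+}}+\frac{\cL_{-}'}{1-\cL_{-}}.
\end{equation}
Since $\cL(0)\cL(2\theta)<1$, there is $\theta'>\theta$ with $\cL(\theta-\theta')\cL(\theta+\theta')<1$. Expanding $(1-\cL_{+}\cL_{-})^{-1}$ as a geometric series shows that the bracket in \eqref{score_OU} is the Fourier transform of a signed measure $m_{0}$ with $\int e^{\theta'\abs{s}}\,\abs{m_{0}}(ds)<\infty$.

The other two terms are the Fourier transforms of $-m_{+}$ and $-m_{-}$. Here $m_{-}$ is the reflection of $m_{+}$, and
\[
  m_{+}(ds)=e^{-\theta s}\,\tilde{m}(ds), \qquad \tilde{m}(B)=\sum_{k\ge1}\E[\nu_{k}\I_{\{\tau_{k}\in B\}}].
\]
We have $\tilde{m}((0,t])=\E[\tau_{N(t)-1}]\in[t-\bar{\nu},t]$. Therefore
\begin{equation} \label{blocks}
  \bar{\nu}\le\tilde{m}((t,t+2\bar{\nu}])\le3\bar{\nu} \qquad\text{for all } t\ge0.
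\end{equation}
With $m=m_{0}-m_{+}-m_{-}$, the definition of $w$ becomes
\[
  2w(t)=\int_{\R}e^{-\abs{t-s}}\,m(ds).
\]
Below, $\asymp$ means that the ratio of the two sides stays between positive constants as $t\to\infty$.

Suppose that $\theta\le1$. By \eqref{blocks}, $\int e^{-\abs{t-s}}\,m_{+}(ds)$ is $\asymp e^{-\theta t}$ if $\theta<1$ and $\asymp te^{-t}$ if $\theta=1$. The contributions of $m_{0}$ and $m_{-}$ are $O(e^{-(\theta'\wedge1)t})$, which is of smaller order in both cases. So \eqref{exact_decay} holds.

Suppose that $\theta>1$. Then $c_{1}=\int e^{s}\,m(ds)$ converges absolutely, and for $t>0$
\[
  2w(t)=c_{1}e^{-t}+2\int_{(t,\infty)}\sinh(s-t)\,m_{+}(ds)-2\int_{(t,\infty)}\sinh(s-t)\,m_{0}(ds).
\]
The first integral is $\asymp e^{-\theta t}$ by \eqref{blocks}, and the second is $O(e^{-\theta't})$. Thus $\abs{w(t)}\asymp e^{-t}$ if $c_{1}\ne0$, and $\abs{w(t)}\asymp e^{-\theta t}$ if $c_{1}=0$. This proves \eqref{exact_decay} and completes the proof of Lemma~\ref{lemma:nondegeneracy}. \qed

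\end{document}
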